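\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Exotic finiteness properties from theta series and Morse forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Llosa Isenrich and Py showed that in every dimension $n\ge 2$ there is a negatively curved compact K\"ahler manifold, not homotopy equivalent to a locally symmetric one, for which a generic homomorphism from the fundamental group to $\Z$ has kernel of type $\mathscr{F}_{n-1}$ but not $\FP_n(\Q)$. We give a direct proof. The arithmetic input, including the existence of the required Stover--Toledo covers, is reduced to one Gaussian integral and Poisson summation. The finiteness properties are then read off from a harmonic Morse function. The same Morse theory applies to homomorphisms onto $\Z^2$.
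\end{abstract}

\maketitle

\section{Introduction}

Finite generation and finite presentability are the first two terms of a sequence of conditions due to Wall \cite{Wall}. A group is of type $\mathscr{F}_n$ when some classifying space for it has finitely many cells of dimension at most $n$. It is then also of type $\FP_n(\Q)$, meaning that the trivial module $\Q$ has a projective resolution which is finitely generated in degrees at most $n$. This in turn forces its rational homology to be finite dimensional in those degrees. Stallings \cite{Sta} and Bieri \cite{Bie} showed that the conditions $\mathscr{F}_n$ are all distinct, and Brady \cite{Bra} asked whether they remain distinct among subgroups of hyperbolic groups.

Llosa Isenrich and Py answered this question in \cite{LP1} by applying complex Morse theory to arithmetic ball quotients. They later combined their method with the branched covers of Stover and Toledo \cite{ST} to obtain examples which are not locally symmetric. In this work we give a simpler proof of the latter result. Throughout, locally symmetric manifolds are understood to be closed.

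\begin{theorem}[{\cite[Theorem 1.1]{LP2}}]\label{thm:main}
Let $n\ge 2$. There is a compact K\"ahler manifold $Y$ of complex dimension $n$ with the following properties:
\begin{enumerate}
\item $Y$ carries a K\"ahler metric of negative sectional curvature;
\item $Y$ is not homotopy equivalent to a locally symmetric manifold;
\item $H^1(Y,\R)-\{0\}$ contains a non-empty dense open subset $O$, stable under nonzero scalars, such that every homomorphism $\phi:\pi_1(Y)\to\Z$ lying in $O$ has kernel of type $\mathscr{F}_{n-1}$ and not of type $\FP_n(\Q)$.
\end{enumerate}
\end{theorem}

The proof in \cite{LP2} rests on several substantial results. The branched covers of \cite{ST} are obtained from the work of Bergeron, Millson and Moeglin \cite{BMM}, which combines the theta correspondence with the endoscopic classification of automorphic representations. Theorems of Kazhdan \cite{Kaz} and Eyssidieux \cite{Eys} provide a finite Albanese map. Property $\mathscr{F}_{n-1}$ comes from \cite{LP1}, through Simpson's Lefschetz theorem \cite{Sim} and the Bieri--Neumann--Strebel--Renz invariants, or alternatively through a perturbation argument \cite[\S 8]{LP2}. The failure of $\FP_n(\Q)$ is deduced from $\ell^2$-Betti numbers.

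We use none of these results. All the arithmetic that we need is contained in the next statement, which we prove by an explicit computation.

\begin{theorem}\label{thm:pair}
For each $n\ge 2$ there are a compact ball quotient $X$ of dimension $n$ and a non-empty smooth totally geodesic divisor $D\subset X$ such that
\begin{enumerate}
\item the cotangent bundle of $X$ is generated by holomorphic $1$-forms;
\item the class of $D$ is divisible by $2$ in $H^2(X,\Z)$.
\end{enumerate}
\end{theorem}

Both assertions come from a single family of holomorphic $1$-forms given by theta series. These forms span every cotangent space. Poisson summation shows that suitable sums of products $\theta\wedge\overline{\theta'}$ are Gaussian bumps concentrating along $D$. The class of $D$ is therefore virtually a combination of cup products, and such classes become divisible in finite covers.

The manifold $Y$ is the double cover of $X$ branched along $D$. Because the degree is two, a generic holomorphic $1$-form on $Y$ already has nondegenerate zeros, and its real part yields both finiteness statements at once. Apart from textbook material, the proof of Theorem~\ref{thm:main} quotes only Zheng's metric on branched covers and the rigidity theorems of Siu and Carlson--Toledo. These are stated in Section~\ref{sec:ST}, and they are also needed in the original proof.

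Let us indicate what we owe to earlier work. Theorem~\ref{thm:pair} itself follows from \cite{Kaz,Eys,ST}; our contribution is its proof. Holomorphic $1$-forms were first built from theta series by Kazhdan \cite{Kaz} and Shimura \cite{Shi}. The form $\Phi_\lambda$ below is, up to normalisation, that of Kudla and Millson \cite{KM}. Products of theta series were studied by Bergeron \cite{Ber}, and Lemma~\ref{lem:gauss} is an explicit counterpart of the factorisation of the Kudla--Millson cocycle in \cite{BMM}. The idea of passing from cup products to branched covers is taken from \cite{ST}, where the statement about cup products is credited to Bergeron. The cell count in Lemma~\ref{lem:cells} follows \cite{DPS,NP,LP1}.

As a by-product, we obtain a Morse-theoretic construction of the homomorphisms onto $\Z^2$ found in \cite{LP2}.

\begin{theorem}[{\cite[Theorem 1.2]{LP2}}]\label{thm:Z2}
Let $X$ be a closed aspherical K\"ahler manifold of dimension $n\geq 1$ with finite Albanese map and $\chi(X)\neq 0$. The surjections $\pi_1(X)\to\Z^2$ whose kernel is of type $\mathscr{F}_{n-1}$ and not of type $\FP_n(\Q)$ form a non-empty open set.
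\end{theorem}

\subsection*{Structure}
Section~\ref{sec:morse} contains the Morse theory. In Section~\ref{sec:theta}, we construct the theta forms and prove Theorem~\ref{thm:pair}. In Section~\ref{sec:ST}, we deduce Theorem~\ref{thm:main}. Finally, Section~\ref{sec:Z2}, which is not needed for the main theorem, proves Theorem~\ref{thm:Z2}.

\section{Finiteness properties from holomorphic $1$-forms}\label{sec:morse}

\subsection{Counting cells}

\begin{lemma}\label{lem:cells}
Let $U$ be an aspherical manifold and let $\rho:U\to[0,\infty)$ be a proper smooth function with unbounded set of critical values. Assume that all critical points in $\{\rho>0\}$ are nondegenerate of index $n$. Then $\pi_1(U)$ is of type $\mathscr{F}_{n-1}$ and not of type $\FP_n(\Q)$.
\end{lemma}

\begin{proof}
For a regular value $r>0$, the set $\{\rho\le r\}$ has the homotopy type of a finite complex $K$. By Morse theory, $U$ is homotopy equivalent to a complex $K'$ obtained from $K$ by attaching infinitely many $n$-cells. Thus $K'$ is a classifying space with finite $(n-1)$-skeleton. In the exact sequence
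\[
H_n(K',\Q)\to H_n(K',K;\Q)\to H_{n-1}(K,\Q),
\]
the middle term is infinite dimensional and the last one is finite dimensional. Hence $H_n(\pi_1(U),\Q)$ is infinite dimensional.
\end{proof}

A holomorphic $1$-form $\alpha$ on a compact K\"ahler manifold $Y$ of dimension $n$ is closed. We call it \emph{Morse} if it is transverse to the zero section, that is, if its local primitives have nondegenerate critical points. The real part of a nondegenerate quadratic form on $\C^n$ has signature $(n,n)$. So if $\alpha$ is Morse, all zeros of $\Re\alpha$ are nondegenerate of index $n$, and by the Poincar\'e--Hopf theorem their number is $(-1)^n\chi(Y)$.

\begin{proposition}\label{prop:generic}
Let $Y$ be a compact aspherical K\"ahler manifold of dimension $n$ which carries a Morse form with at least one zero. Then the set
\[
O=\{[\Re\alpha]:\alpha \text{ is a Morse form}\}
\]
satisfies assertion (3) of Theorem~\ref{thm:main}.
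\end{proposition}

\begin{proof}
Write $\Omega=H^0(Y,\Omega^1_Y)$. The pairs $(y,\alpha)$ such that $y$ is a degenerate zero of $\alpha$ form a closed analytic subset of $Y\times\Omega$. By Remmert's proper mapping theorem its projection to $\Omega$ is a closed analytic subset, and by hypothesis it is not all of $\Omega$. Hence the Morse forms are open and dense in $\Omega$. They are nonzero and stable under nonzero scalars. The same holds for $O$, since $\alpha\mapsto[\Re\alpha]$ is an $\R$-linear isomorphism $\Omega\to H^1(Y,\R)$.

The hypothesis also gives $\chi(Y)\ne0$, so every Morse form has a zero. Let $\phi=[\Re\alpha]\in O$ be integral and let $U\to Y$ be the infinite cyclic cover with group $\ker\phi$. On $U$ we have $\Re\alpha=df$. The function $f$ is proper, and its critical values form a non-empty set invariant under a nontrivial translation. At a critical point of $f^2$ with $f\neq 0$, the Hessian of $f^2$ is $2f\operatorname{Hess}f$, which has signature $(n,n)$. Lemma~\ref{lem:cells} therefore applies to $\rho=f^2$.
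\end{proof}

\subsection{Morse forms on double covers}

\begin{proposition}\label{prop:double}
Let $X$ be a compact K\"ahler manifold with $\chi(X)\neq0$ whose cotangent bundle is generated by holomorphic $1$-forms. Let $q:Y\to X$ be a double cover branched along a smooth divisor $D$. Then there is a holomorphic $1$-form $\alpha$ on $X$ such that $q^*\alpha$ is Morse and has a zero.
\end{proposition}

\begin{proof}
By Sard's theorem, if a vector bundle is generated by a finite dimensional space of sections, then almost every element of that space is transverse to the zero section. We apply this to $T^*X$, $T^*D$ and $T^*X|_D$; the last bundle has rank greater than $\dim D$. We obtain a Morse form $\alpha$ which induces a Morse form on $D$ and has no zero at any point of $D$.

Away from $q^{-1}(D)$ the map $q$ is a local isomorphism, so the zeros of $q^*\alpha$ there are nondegenerate. There is at least one, because $\chi(X)\ne0$. Near a point of $q^{-1}(D)$, choose coordinates with $q(z_1,z')=(z_1^2,z')$ and write $\alpha=df$. A point $(0,z')$ is critical for $f(z_1^2,z')$ exactly when it is critical for $f|_D$. In that case $\partial_1f\neq0$, as $\alpha$ does not vanish. The Hessian of $f(z_1^2,z')$ is then block diagonal with blocks $2\partial_1f$ and $\operatorname{Hess}(f|_D)$, so it is nondegenerate.
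\end{proof}

\section{Theta forms on a complex ball quotient}\label{sec:theta}

\subsection{The lattice and the divisor}

Let $F=\Q(\sqrt2)$ and $\fo=\Z[\sqrt2,i]$. We write $k\mapsto k'$ for the automorphism of $F(i)$ which fixes $i$ and changes the sign of $\sqrt2$. On $M=F^{n+1}$, with basis $e_0,\dots,e_n$, consider the bilinear forms
\[
(x,y)=-\sqrt2\,x_0y_0+x_1y_1+\dots+x_ny_n,\qquad \la x,y\ra=(x,y)+(x,y)'\in\Q .
\]
Put $M_\R=M\otimes_\Q\R$ and $M_\C=M\otimes_\Q\C$. We extend $\la\cdot,\cdot\ra$ \emph{bilinearly} to $M_\C$ and set $h(\lambda,\mu)=\la\lambda,\bar\mu\ra$. The two real embeddings of $F$ give an orthogonal splitting $M_\C=W\oplus W'$, where $h$ has signature $(n,1)$ on $W$ and is positive definite on $W'$. The negative lines in $W$ form the complex ball $\B$.

On $V=M+iM=F(i)^{n+1}$ we have the Hermitian form $H(\lambda,\mu)=(\lambda,\bar\mu)$. The contributions of $W$ and $W'$ to $h(\lambda,\mu)$ are $H(\lambda,\mu)$ and $H(\lambda,\mu)'$ respectively; in particular $H$ is anisotropic. Let $\Gamma<\mathrm{GL}_{n+1}(\fo)$ be the group of isometries of $H$ congruent to the identity modulo $3$. It is a cocompact lattice in $\mathrm{U}(W)\times\mathrm{U}(W')$ by the compactness criterion \cite{BHC}, and it is torsion-free by Minkowski's lemma. Thus $X_0=\Gamma\backslash\B$ is a compact K\"ahler manifold.

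Given a negative vector $z\in W$, put $s=-h(z,z)>0$. Every $v\in M_\C$ can be written as $v=v^\perp+tz$ with $h(v^\perp,z)=0$, and
\[
\|v\|_z^2=h(v^\perp,v^\perp)+s|t|^2=h(v,v)+2|h(v,z)|^2/s
\]
defines a norm depending only on $[z]\in\B$. Consider the $\Gamma$-invariant sets
\[
\Lambda=e_1+3\fo^{n+1},\qquad \Lambda_1=\{\lambda\in\Lambda:H(\lambda,\lambda)=1\}.
\]
For $\lambda\in\Lambda_1$ we have $h(\lambda,\lambda)=2$, and the hyperplane $D_\lambda=\{[z]\in\B:h(\lambda,z)=0\}$ is the locus where $\|\lambda\|_z^2=2$. These hyperplanes therefore form a locally finite family.

\begin{lemma}\label{lem:cong}
The hyperplanes $D_\lambda$, $\lambda\in\Lambda_1$, are pairwise disjoint. If $\lambda\in\Lambda-\Lambda_1$, then $\|\lambda\|_z^2\ge4$ for all $[z]\in\B$.
\end{lemma}

\begin{proof}
Suppose that $[z]\in D_\lambda\cap D_\mu$ and write $H(\lambda,\mu)=1+3k$ with $k\in\fo$. The Cauchy--Schwarz inequality in $z^\perp\cap W$ and in $W'$ gives $|1+3k|\le1$ and $|1+3k'|\le1$. All conjugates of the algebraic integer $k$ thus have modulus at most $2/3$, so $k=0$. Then $H(\lambda-\mu,\lambda-\mu)=0$, and $\lambda=\mu$.

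If $\lambda\in\Lambda-\Lambda_1$, then $H(\lambda,\lambda)=1+3k$ with $0\neq k\in\Z[\sqrt2]$. Since $|kk'|\ge1$, we get
\[
\|\lambda\|_z^2\ge|1+3k|+|1+3k'|\ge3(|k|+|k'|)-2\ge4. \qedhere
\]
\end{proof}

Consequently, the union of the $D_\lambda$ is the preimage of a non-empty smooth totally geodesic divisor $D_0\subset X_0$.

\subsection{Theta forms and their products}

Choose real coordinates on $W$ in which $\la v,v\ra=-v_0^2+v_1^2+\dots+v_n^2$, and identify $\B$ with the unit ball of $\C^n$ by $w\mapsto[1:w]$. Since $|\sum w_j^2|<1$, the formula
\[
z=\Big(1-\sum w_j^2\Big)^{-1/2}(1,w)
\]
defines a holomorphic lift $z:\B\to W$ with $\la z,z\ra=-1$. It identifies tangent vectors to $\B$ with vectors $\xi\in W$ satisfying $\la\xi,z\ra=0$. Define linear maps of $M_\C$ by
\[
Tx=x+2\la x,z\ra z,\qquad \overline Tx=x+2\la x,\bar z\ra\bar z,\qquad A=T+\overline T .
\]
Thus $T$ is the reflection sending $z$ to $-z$. If $z=p_1+ip_2$ with $p_1,p_2$ real, then $\la p_1,p_2\ra=0$, $\la p_1,p_1\ra=-(1+s)/2$ and $\la p_2,p_2\ra=(1-s)/2$. It follows that $Ap_1=-2sp_1$, that $Ap_2=2sp_2$, and that $A=2$ on the orthogonal complement of $p_1,p_2$. As $\la\cdot,\cdot\ra$ has just one negative direction on $M_\R$, the form $\la Ax,x\ra$ is positive definite on $M_\R$. Moreover, $\det A$ is a constant multiple of $s^2$.

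For $x\in M_\R$, consider the closed holomorphic $1$-form on $\B$ given by
\[
g_x=e^{-\pi\la Tx,x\ra}\,d\la x,z\ra=e^{-\pi\la x,x\ra-2\pi\la x,z\ra^2}\,d\la x,z\ra .
\]
The exponential has modulus $e^{-\pi\la Ax,x\ra/2}$, so all the series below converge absolutely and locally uniformly. For a finite dimensional $\Q$-vector space $E$, let $\cS(E)$ be the complex span of the indicator functions of cosets of lattices in $E$. A \emph{theta form} is a form
\[
\theta_u=\sum_{x\in M}u(x)\,g_x,\qquad u\in\cS(M).
\]

\begin{lemma}\label{lem:span}
The theta forms span the cotangent space of $\B$ at every point.
\end{lemma}

\begin{proof}
Suppose that all of them vanish on a tangent vector $\xi$. Fix $x\in M$ and a lattice $L\subset M$, and let $u$ be the indicator function of $x+jL$. Letting the integer $j$ tend to infinity, we get $g_x(\xi)=0$. Hence $\la x,\xi\ra=0$ for all $x\in M$, and $\xi=0$.
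\end{proof}

For $\lambda\in M_\C$, let $\Phi_\lambda$ be the $(1,1)$-form on $\B$ determined by
\begin{equation}\label{eq:Phi}
\Phi_\lambda(\xi,\bar\xi)=\frac1s\Big(h(\xi^\perp,\xi^\perp)-\pi|h(\xi^\perp,\lambda)|^2\Big)e^{-\pi\|\lambda\|_z^2/2}.
\end{equation}
Replacing the lift $z$ by $tz$ multiplies $\xi^\perp$ by $t$ and $s$ by $|t|^2$. So \eqref{eq:Phi} holds for any holomorphic lift and involves only $h$. In particular,
\begin{equation}\label{eq:equiv}
\gamma^*\Phi_{\gamma\lambda}=\Phi_\lambda\qquad\text{for all }\gamma\in\mathrm U(W)\times\mathrm U(W').
\end{equation}
The following identity is the main computation of the paper.

\begin{lemma}\label{lem:gauss}
There is a constant $C>0$ such that, for all $a,b\in M_\R$,
\[
\int_{M_\R}g_x\wedge\overline{g_{x-a}}\;e^{-2\pi i\la x,b\ra}\,dx=C\,e^{-\pi i\la a,b\ra}\,\Phi_{a+ib}.
\]
\end{lemma}

\begin{proof}
Evaluated on $(\xi,\bar\xi)$, the integrand is $\la x,\xi\ra\la x-a,\bar\xi\ra e^{-\pi P(x)}$, where
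\[
P(x)=\la Tx,x\ra+\la\overline T(x-a),x-a\ra+2i\la x,b\ra .
\]
We complete the square. Write $\lambda=a+ib=\ell+tz$ with $\ell=\lambda^\perp$, and put $x_*=\frac12(\bar\ell+tz)$. Since $\la\bar\ell,z\ra=0$, we have
\[
x_*-a=-\tfrac12(\ell+\bar t\bar z),\qquad Tx_*=\tfrac12(\bar\ell-tz),\qquad \overline T(x_*-a)=-\tfrac12(\ell-\bar t\bar z).
\]
Hence $Tx_*+\overline T(x_*-a)+ib=0$, which says that $x_*$ is the critical point of $P$. Therefore $P(x_*+y)=P(x_*)+\la Ay,y\ra$, and
\begin{align*}
P(x_*)&=i\la a,b\ra+\la a,Tx_*\ra+i\la b,x_*\ra\\
&=i\la a,b\ra+\tfrac12\big(\la\lambda,\bar\ell\ra-t\la\bar\lambda,z\ra\big)=i\la a,b\ra+\tfrac12\|\lambda\|_z^2 .
\end{align*}
Shift the contour to $x_*+M_\R$. The Gaussian $e^{-\pi\la Ay,y\ra}$ has total mass $c/s$ for a constant $c>0$, and the usual formula for its moments shows that the integral equals
\[
\frac cs\,e^{-\pi P(x_*)}\Big(\la x_*,\xi\ra\la x_*-a,\bar\xi\ra+\frac1{2\pi}\la A^{-1}\xi,\bar\xi\ra\Big).
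\]
As $\la\xi,z\ra=0$, the first term in the parentheses is $-\frac14|h(\xi,\ell)|^2=-\frac14|h(\xi^\perp,\lambda)|^2$. For the second, write $\xi=\xi^\perp+rz$. Then $\overline T\xi^\perp=\xi^\perp$ and $T\xi^\perp=\xi+rz$, so $A\xi^\perp=2\xi$. The second term is thus $\frac1{4\pi}h(\xi^\perp,\xi^\perp)$. This gives the formula with $C=c/4\pi$.
\end{proof}

\begin{proposition}\label{prop:products}
The linear span of the products $\theta_u\wedge\overline{\theta_v}$, with $u,v\in\cS(M)$, is the space of all series $\sum_{\lambda\in V}f(\lambda)\Phi_\lambda$ with $f\in\cS(V)$.
\end{proposition}

\begin{proof}
Since $\cS(M)\otimes\cS(M)=\cS(M\times M)$, this span consists of the series
\begin{equation}\label{eq:double}
\sum_{x,a\in M}k(x,a)\,g_x\wedge\overline{g_{x-a}},\qquad k\in\cS(M\times M).
\end{equation}
For a Schwartz function $\varphi$ on $M_\R$, Poisson's formula reads
\[
\sum_{x\in M}u(x)\varphi(x)=\sum_{b\in M}\hat u(b)\int_{M_\R}\varphi(x)e^{-2\pi i\la x,b\ra}dx .
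\]
Here $u\mapsto\hat u$ is the Fourier transform of $\cS(M)$. It takes the indicator function of $x_1+L$ to $\operatorname{covol}(L)^{-1}e^{2\pi i\la x_1,b\ra}$ times that of the dual lattice, and it is bijective by Fourier inversion. Applying this in the variable $x$ and using Lemma~\ref{lem:gauss}, we find that \eqref{eq:double} equals $\sum f(\lambda)\Phi_\lambda$, where
\[
f(a+ib)=C\,e^{-\pi i\la a,b\ra}\,\hat k(b,a).
\]
As $\la\cdot,\cdot\ra$ is rational, the factor $e^{-\pi i\la a,b\ra}$ is periodic on every lattice of $M\times M$. So $k\mapsto f$ is a bijection from $\cS(M\times M)$ to $\cS(V)$.
\end{proof}

\subsection{Descent to finite covers}

Each $f\in\cS(V)$ is invariant under a congruence subgroup of $\Gamma$. By \eqref{eq:equiv} and Proposition~\ref{prop:products}, each product $\theta_u\wedge\overline{\theta_v}$ is therefore invariant under a subgroup of finite index. We now deduce the same for the factors.

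\begin{lemma}\label{lem:descent}
Every theta form is invariant under a finite index subgroup of $\Gamma$.
\end{lemma}

\begin{proof}
Let $\theta=\theta_u\neq0$, and let $\Gamma_1<\Gamma$ be a finite index subgroup fixing $\theta\wedge\bar\theta$. For $\gamma\in\Gamma_1$, the holomorphic functions $\gamma^*\theta$ and $\theta$ on $T\B$ have the same modulus. Hence $\gamma^*\theta=\varepsilon(\gamma)\theta$ for a character $\varepsilon:\Gamma_1\to\mathrm U(1)$. We must show that $\varepsilon$ has finite image.

Take $p\in M$ with $(p,p)<0$ and let $\sigma(x)=x-2(x,p)p/(p,p)$. This reflection commensurates $\Gamma$, and acts on $\B$ as the geodesic symmetry about the point $[p]$. It also preserves $M$ and $\la\cdot,\cdot\ra$, so $z\circ\sigma=\pm\sigma z$, and $\sigma^*\theta=\pm\theta_{u\circ\sigma}$ is again a theta form. The nonzero form $\sigma^*\theta\wedge\bar\theta$ is thus fixed by a finite index subgroup $\Gamma_2$ of $\Gamma_1\cap\sigma\Gamma_1\sigma$. Since $\gamma^*\sigma^*\theta=\varepsilon(\sigma\gamma\sigma)\sigma^*\theta$, we obtain
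\[
\varepsilon(\sigma\gamma\sigma)=\varepsilon(\gamma)\qquad(\gamma\in\Gamma_2).
\]

Suppose that the finitely generated abelian group $\varepsilon(\Gamma_1)$ is infinite. Then some nonzero homomorphism $\Gamma_1\to\Z$ factors through $\varepsilon$. Represent it by $\Re\beta$, where $\beta$ is a $\Gamma_1$-invariant holomorphic $1$-form on $\B$. For $p$ as above, $\Re\sigma^*\beta$ and $\Re\beta$ have the same periods on the compact K\"ahler manifold $\Gamma_2\backslash\B$, so $\sigma^*\beta=\beta$. But $d\sigma=-1$ at $[p]$, so $\beta$ vanishes at $[p]$. The points $[p]$ are dense in the real ball $\B\cap\R^n$. The holomorphic coefficients of $\beta$ therefore vanish on $\B\cap\R^n$, and hence identically. This is a contradiction.
\end{proof}

\subsection{The class of the divisor}

\begin{proposition}\label{prop:cup}
On some finite cover of $X_0$, the pull-back of $[D_0]$ is a complex linear combination of cup products of classes of degree one.
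\end{proposition}

\begin{proof}
The classes with this property form a linear subspace $J$ of the finite dimensional space $H^2(X_0,\C)$, so $J$ is closed. For integers $m\ge1$, consider the $\Gamma$-invariant forms
\[
\Psi_m=\sum_{\lambda\in\Lambda}e^{\pi m^2}\Phi_{m\lambda}.
\]
By Proposition~\ref{prop:products} and Lemma~\ref{lem:descent}, $\Psi_m$ is closed and its class lies in $J$. It suffices to show that $\frac i2\Psi_m$ converges to $-\pi D_0$ as a current, since the cohomology classes then converge as well.

We work on a compact subset of $\B$. By Lemma~\ref{lem:cong}, all but finitely many $\lambda\in\Lambda$ satisfy $\|\lambda\|_z^2\ge4$ on this subset, and the exceptions belong to $\Lambda_1$. When $\|\lambda\|_z^2\ge4$, we have
\[
e^{\pi m^2}\Phi_{m\lambda}=O\big(m^2\|\lambda\|_z^2\,e^{-\pi m^2\|\lambda\|_z^2/4}\big).
\]
The sum of these terms thus tends to zero uniformly. None of them corresponds to a hyperplane meeting our compact subset.

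It remains to treat a single $\lambda\in\Lambda_1$. By \eqref{eq:equiv} we may assume that $\lambda$ has component $(0,1,0,\dots,0)$ in $W$, so that $D_\lambda=\{w_1=0\}$. Using the lift $(1,w)$ in \eqref{eq:Phi}, we get $s=1-|w|^2$ and
\[
e^{\pi m^2}\Phi_{m\lambda}=\Big(\omega-\frac{\pi m^2}{s}\,\nu\wedge\bar\nu\Big)e^{-\pi m^2|w_1|^2/s},
\qquad \nu=dw_1+\frac{w_1}{s}\sum_j\bar w_j\,dw_j ,
\]
where $\omega$ is a smooth form independent of $m$. Integrate against a test form and substitute $w_1=\zeta/m$. The contribution of $\omega$ tends to zero, and so do those of the terms of $\nu\wedge\bar\nu$ containing a factor $w_1$ or $\bar w_1$. Since $\int_\C s^{-1}e^{-\pi|\zeta|^2/s}\,\frac i2d\zeta\wedge d\bar\zeta=1$ for every constant $s>0$, dominated convergence gives $\frac i2e^{\pi m^2}\Phi_{m\lambda}\to-\pi D_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
We take for $X$ a finite cover of $X_0$ and for $D$ the preimage of $D_0$. Both required properties persist in further finite covers, so we may arrange them one after the other.

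By Lemma~\ref{lem:span}, finitely many theta forms span the cotangent spaces over a compact set meeting every $\Gamma$-orbit. By Lemma~\ref{lem:descent}, they are all fixed by a normal subgroup of finite index. This subgroup also fixes their $\Gamma$-translates, which span at every point of $\B$. This gives (1).

For (2), pass to a cover as in Proposition~\ref{prop:cup}. Since $[D]$ is a rational class, the linear combination may be taken to be rational. Clearing denominators and torsion, we obtain an integer $k\ge1$ and classes $a_j,b_j\in H^1(X,\Z)$ with $k[D]=\sum a_j\cup b_j$ in $H^2(X,\Z)$. On the finite cover defined by the reductions of the $a_j$ modulo $2k$, each $a_j$ is divisible by $2k$. There we have $k([D]-2e)=0$ for some integral class $e$. Thus $[D]-2e$ is the Bockstein of a class in $H^1(X,\Z/k)$, and it vanishes on the finite cover defined by that class.
\end{proof}

\section{The Stover--Toledo manifolds and their subgroups}\label{sec:ST}

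We quote two results from differential geometry. The first extends a construction of Mostow and Siu \cite{MS}.

\begin{theorem}[{Zheng \cite[Theorem 1]{Zhe}}]\label{thm:zheng}
A cyclic cover of a compact ball quotient, branched along a smooth and possibly disconnected totally geodesic divisor, has a K\"ahler metric of negative sectional curvature.
\end{theorem}

\begin{theorem}[Carlson--Toledo \cite{CT}, Siu \cite{Siu}]\label{thm:rigid}
If a compact K\"ahler manifold of dimension $n\ge2$ is homotopy equivalent to a closed negatively curved locally symmetric manifold, then its universal cover is biholomorphic to the ball.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(X,D)$ be as in Theorem~\ref{thm:pair}. Since $[D]$ is even, the line bundle $\mathcal O(D)$ has a holomorphic square root. The square roots of the canonical section of $\mathcal O(D)$ form a double cover $q:Y\to X$ branched along $D$. The manifold $Y$ is connected because $D$ is non-empty. Theorem~\ref{thm:zheng} gives (1), and in particular $Y$ is aspherical.

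By the Gauss--Bonnet formula, a compact ball quotient has nonzero Euler characteristic. Proposition~\ref{prop:double} thus provides a Morse form on $Y$ with a zero, and Proposition~\ref{prop:generic} gives (3).

For (2) we follow \cite{ST}. A locally symmetric manifold homotopy equivalent to $Y$ is aspherical, and its fundamental group contains no $\Z^2$. It therefore has rank one and is negatively curved. By Theorem~\ref{thm:rigid}, $Y$ is then a ball quotient. The ramification divisor $R=q^{-1}(D)$ is the fixed locus of a holomorphic involution of $Y$, so it is totally geodesic.

Now let $\Delta$ be any smooth totally geodesic divisor in an $n$-dimensional ball quotient. For a suitable K\"ahler class $\kappa$, the canonical classes of the ambient manifold and of $\Delta$ are $(n+1)\kappa$ and $n\kappa|_\Delta$. By adjunction, the normal bundle satisfies
\[
c_1(N_\Delta)=-\tfrac1n\,c_1(K_\Delta)\neq0\qquad\text{in }H^2(\Delta,\R).
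\]
We apply this to $R\subset Y$ and to $D\subset X$, which $q$ identifies, and get $c_1(N_R)=c_1(N_D)\neq0$. But $q^*D=2R$ gives $c_1(N_D)=2c_1(N_R)$. This contradiction proves (2).
\end{proof}

\section{Homomorphisms to $\Z^2$}\label{sec:Z2}

A surjection $\phi:G\to\Z^2$ determines a circle in the sphere of rays of $\operatorname{Hom}(G,\R)$, made of the characters which factor through $\phi$. Two surjections are close when their circles are close. For the openness assertion only, we use the following theorem of Renz \cite{Renz} (see also \cite{BR}): if $G$ is of type $\mathscr F_m$, then this sphere has an open subset $\Sigma^m(G)$ which contains the circle of $\phi$ exactly when $\ker\phi$ is of type $\mathscr F_m$.

\begin{proof}[Proof of Theorem~\ref{thm:Z2}]
Write the Albanese torus as $\C^g/L$. Choose a linear form on $\C^g$ which vanishes at no point of $L-\{0\}$, and let $\alpha$ be its pull-back to $X$. As observed by Simpson \cite{Sim}, $\alpha$ has finitely many zeros. Indeed, let $S$ be a desingularisation of an irreducible component of the zero set. Then $\alpha$ pulls back to zero on $S$, so $\pi_1(S)$ has trivial image in $L$. The map $S\to\C^g/L$ therefore lifts to $\C^g$ and is constant. Since the Albanese map is finite, the component is a point.

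Near each zero, add to a primitive of $\alpha$ a small generic linear function, multiplied by a cut-off function equal to $1$ near that zero. We obtain a closed complex-valued form, still denoted by $\alpha$, with the following property:
\begin{itemize}
\item[$(*)$] near each of its zeros, $\alpha$ is the differential of a holomorphic Morse function, and at all other points $\alpha:T_xX\to\C$ is surjective.
\end{itemize}
Every class in $H^1(X,\C)$ is represented by a closed form vanishing near the zeros of $\alpha$. Adding a small form of this kind, as in Tischler's argument \cite{Tis}, we preserve $(*)$ and make the real and imaginary parts of $[\alpha]$ rational. They remain linearly independent, so the periods of $\alpha$ define a surjection $\phi$ from $\pi_1(X)$ onto a lattice in $\C$.

On the cover with group $\ker\phi$ we have $\alpha=df$ with $f$ proper. Put $\rho=|f|^2$. By $(*)$, the critical points of $\rho$ in $\{\rho>0\}$ are the zeros of $\alpha$ in this set. Near such a point, $\log\rho=2\Re\log f$ is the real part of a holomorphic Morse function, so the point is nondegenerate of index $n$. Since $\chi(X)\ne0$, the form $\alpha$ has a zero, and its lifts give unbounded critical values. By Lemma~\ref{lem:cells}, $\ker\phi$ is of type $\mathscr F_{n-1}$ and not of type $\FP_n(\Q)$.

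By Renz's theorem, having a kernel of type $\mathscr F_{n-1}$ is an open condition. It remains to see that no surjection onto $\Z^2$ has kernel of type $\FP_n(\Q)$, which we do by an argument of Milnor \cite{Mil}. For such a surjection, the rational homology of the associated cover would be finite dimensional in degrees at most $n$, hence torsion over $\Q[\Z^2]$. The homology of $X$ with local coefficients in the fraction field of $\Q[\Z^2]$ would then vanish in degrees at most $n$, and by Poincar\'e duality in all degrees. This contradicts $\chi(X)\neq0$.
\end{proof}

Theorem~\ref{thm:Z2} applies to the manifold $Y$ of Section~\ref{sec:ST}. Indeed, $\chi(Y)\neq0$, and $Y$ is finite over a ball quotient whose Albanese map is an immersion. The hyperbolic group $\pi_1(Y)$ therefore maps onto both $\Z$ and $\Z^2$ with kernels of type $\mathscr F_{n-1}$ and not of type $\FP_n(\Q)$.

\begin{thebibliography}{99}

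\bibitem{Ber} N.~Bergeron, \emph{Produits dans la cohomologie des vari\'et\'es arithm\'etiques: quelques calculs sur les s\'eries th\^eta}, arXiv:math/0612447.

\bibitem{BMM} N.~Bergeron, J.~Millson and C.~Moeglin, \emph{The Hodge conjecture and arithmetic quotients of complex balls}, Acta Math. \textbf{216} (2016), 1--125.

\bibitem{Bie} R.~Bieri, \emph{Homological dimension of discrete groups}, Queen Mary College Mathematics Notes, London, 1976.

\bibitem{BR} R.~Bieri and B.~Renz, \emph{Valuations on free resolutions and higher geometric invariants of groups}, Comment. Math. Helv. \textbf{63} (1988), 464--497.

\bibitem{BHC} A.~Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. \textbf{75} (1962), 485--535.

\bibitem{Bra} N.~Brady, \emph{Branched coverings of cubical complexes and subgroups of hyperbolic groups}, J. London Math. Soc. \textbf{60} (1999), 461--480.

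\bibitem{CT} J.~A.~Carlson and D.~Toledo, \emph{Harmonic mappings of K\"ahler manifolds to locally symmetric spaces}, Publ. Math. IH\'ES \textbf{69} (1989), 173--201.

\bibitem{DPS} A.~Dimca, \c{S}.~Papadima and A.~I.~Suciu, \emph{Non-finiteness properties of fundamental groups of smooth projective varieties}, J. Reine Angew. Math. \textbf{629} (2009), 89--105.

\bibitem{Eys} P.~Eyssidieux, \emph{Orbifold K\"ahler groups related to arithmetic complex hyperbolic lattices}, arXiv preprint, 2018.

\bibitem{Kaz} D.~Kazhdan, \emph{Some applications of the Weil representation}, J. Analyse Math. \textbf{32} (1977), 235--248.

\bibitem{KM} S.~Kudla and J.~Millson, \emph{The theta correspondence and harmonic forms. I}, Math. Ann. \textbf{274} (1986), 353--378.

\bibitem{LP1} C.~Llosa Isenrich and P.~Py, \emph{Subgroups of hyperbolic groups, finiteness properties and complex hyperbolic lattices}, Invent. Math. \textbf{235} (2024), 233--254.

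\bibitem{LP2} C.~Llosa Isenrich and P.~Py, \emph{Groups with exotic finiteness properties from complex Morse theory}, arXiv preprint, October 2023.

\bibitem{Mil} J.~Milnor, \emph{Infinite cyclic coverings}, Conference on the Topology of Manifolds (East Lansing, 1967), Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem{MS} G.~D.~Mostow and Y.-T.~Siu, \emph{A compact K\"ahler surface of negative curvature not covered by the ball}, Ann. of Math. \textbf{112} (1980), 321--360.

\bibitem{NP} F.~Nicol\'as and P.~Py, \emph{Irrational pencils and Betti numbers}, Ann. Fac. Sci. Toulouse Math. \textbf{32} (2023), 55--67.

\bibitem{Renz} B.~Renz, \emph{Geometrische Invarianten und Endlichkeitseigenschaften von Gruppen}, Dissertation, Frankfurt, 1988.

\bibitem{Shi} G.~Shimura, \emph{Automorphic forms and the periods of abelian varieties}, J. Math. Soc. Japan \textbf{31} (1979), 561--592.

\bibitem{Sim} C.~Simpson, \emph{Lefschetz theorems for the integral leaves of a holomorphic one-form}, Compositio Math. \textbf{87} (1993), 99--113.

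\bibitem{Siu} Y.-T.~Siu, \emph{The complex-analyticity of harmonic maps and the strong rigidity of compact K\"ahler manifolds}, Ann. of Math. \textbf{112} (1980), 73--111.

\bibitem{Sta} J.~Stallings, \emph{A finitely presented group whose 3-dimensional integral homology is not finitely generated}, Amer. J. Math. \textbf{85} (1963), 541--543.

\bibitem{ST} M.~Stover and D.~Toledo, \emph{Residual finiteness for central extensions of arithmetic lattices in $\mathrm{PU}(n,1)$}, Michigan Math. J. \textbf{72} (2022), 559--597; arXiv:2108.12404.

\bibitem{Tis} D.~Tischler, \emph{On fibering certain foliated manifolds over $S^1$}, Topology \textbf{9} (1970), 153--154.

\bibitem{Wall} C.~T.~C.~Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. \textbf{81} (1965), 56--69.

\bibitem{Zhe} F.~Zheng, \emph{Examples of non-positively curved K\"ahler manifolds}, Comm. Anal. Geom. \textbf{4} (1996), 129--160.

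\end{thebibliography}

\end{document}
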